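\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\diam}{diam}

\title[A packing proof for Gaussian random zero sets]{A packing proof of the asymptotic laws for Gaussian random zero sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lin's asymptotic laws for the number and the isotopy classes of components of the zero set of a stationary Gaussian field, in any codimension. Each component is given a ball that meets no other component, and a union bound shows that such balls are rarely small. This replaces the Kac-Rice formula and the total curvature inequalities. The same estimate yields the law for Betti numbers, with almost sure convergence, and the law for the number of components in Gaussian ensembles, without a two-point assumption.
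\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $F:\R^n\to\R^m$, $0<m<n$, be a smooth non-degenerate Gaussian random field. Its zero set $Z(F)$ is a.s.~a submanifold of codimension $m$. For $n=3$ and $m=2$ the compact components are knots, and one would like to know how often each knot type occurs. Such questions were raised in wave physics by Berry~\cite{Be01}.

For $m=1$, Nazarov and Sodin~\cite{NS16} proved a law of large numbers for the number of components. Sarnak and Wigman~\cite{SW19} treated topological types, and Wigman~\cite{W21} treated Betti numbers. McAuley~\cite{Mc26} recently gave another proof for component counts of scalar fields with decaying covariance. In higher codimension, expected Betti numbers have been bounded by combining Morse theory with the Kac-Rice formula~\cite{GW15,LS19}. The limit laws for all $m$ are due to Lin~\cite{Lin}, and our purpose is to simplify their proof.

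\subsection{Main Results}

\subsubsection{Stationary Fields}

Put $C_R\equiv(-R,R)^n$. Let $\cC(n-m)$ be the set of $C^1$-isotopy classes of closed $(n-m)$-dimensional submanifolds of $\R^n$ with trivial normal bundle. Consider the connected components of $Z(F)$ that lie inside $C_R$. We write $N(R;F)$ for their number, $N(R;F,c)$ for the number of those in the class $c$, and $\beta_l(R;F)$ for the sum of their $l$-th real Betti numbers. Probability and expectation are denoted by $\cP$ and $\cE$.

The main theorem is \cite[Theorem 1.3]{Lin}, with $C^{3-}$-smoothness relaxed to $C^2$.

\begin{theorem}\label{T:main}
Let $F:\R^n\to\R^m$, $0<m<n$, be a centered stationary Gaussian field which is a.s.~$C^2$, and suppose that $(F(0),\nabla F(0))$ is non-degenerate. There are finite constants $\nu_F\ge0$ and $\nu_{F,c}\ge 0$, $c\in\cC(n-m)$, with the following properties as $R\to\infty$.
\begin{itemize}
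\item[(1)] $\cE(N(R;F))/|C_R|\to\nu_F$ and $\cE(N(R;F,c))/|C_R|\to\nu_{F,c}$.
\item[(2)] If translations act ergodically on the law of $F$, then $N(R;F)/|C_R|\to\nu_F$ and $N(R;F,c)/|C_R|\to\nu_{F,c}$, almost surely and in $L^1$.
\item[(3)] $\nu_F=\sum_{c\in\cC(n-m)}\nu_{F,c}$.
\end{itemize}
\end{theorem}

One more lemma gives \cite[Theorem 1.4]{Lin}. There, as in~\cite{W21}, the convergence is obtained in $L^1$ only.

\begin{theorem}\label{T:betti}
For $F$ as above and $0\le l\le n-m$, there is a finite $\nu_{l;F}\ge0$ such that $\cE(\beta_l(R;F))/|C_R|\to\nu_{l;F}$. In the ergodic case, $\beta_l(R;F)/|C_R|\to\nu_{l;F}$ almost surely and in $L^1$.
\end{theorem}

\subsubsection{Ensembles}

We also recover \cite[Theorems 1.6 and 1.7]{Lin}, which concern families $\{F_L\}$ that look stationary at scale $1/L$. The precise condition, tameness, is recalled in Definition~\ref{D:tame}. A \emph{component counting measure} $n_L$ is a Borel measure carried by $Z(F_L)$ that gives mass $1$ to every component. It need not depend measurably on $F_L$, so we use the upper expectation $\cE^*$.

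\begin{theorem}\label{T:ens}
If $\{F_L\}$ is tame on an open set $U\subset\R^n$, there is a measurable locally bounded function $\bar\nu\ge0$ on $U$ for which (1) and (2) below hold.
\begin{itemize}
\item[(1)] For all component counting measures $n_L$ and all $\varphi\in C_c(U)$,
\begin{equation}\label{E:ens}
\lim_{L\to\infty}\cE^*\bigg|\frac1{L^n}\int\varphi\,dn_L-\int\varphi\,\bar\nu\,dx\bigg|=0 .
\end{equation}
\item[(2)] If $D\Subset U$ is open and $|\partial D|=0$, then the number $N(D;F_L)$ of components inside $D$ satisfies $L^{-n}N(D;F_L)\to\int_D\bar\nu\,dx$ in $L^1$.
\end{itemize}
If $\{F_L\}$ is tame on an $n$-dimensional $C^3$-manifold $X$ without boundary, then (1) holds on $X$ with a locally finite measure $n_\infty$ in place of $\bar\nu\,dx$. In particular, $L^{-n}N(X;F_L)\to n_\infty(X)$ in $L^1$ when $X$ is closed.
\end{theorem}

We do not revisit Lin's criteria for ergodicity and positivity, or the bounds on Betti numbers over manifolds in \cite[Theorem 1.10]{Lin}.

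Let us compare the methods. The difficulty in Theorem~\ref{T:main} is to bound the expected number of components. In~\cite{Lin} this number is dominated by a curvature integral, using the Fenchel-Borsuk-Willmore-Chern-Lashof inequality. The curvature is expressed through $F$, a Kac-Rice formula is applied to a truncated integrand, and a singular integral of Gram determinants is estimated by induction. Components that cross $\partial C_R$ are then handled face by face. Ensembles require, in addition, a two-point Kac-Rice estimate.

We use none of these steps. Taylor's formula gives an explicit radius $\rho(x)$ such that the ball $B(x,\rho(x))$ meets at most one component. By packing, the number of components that \emph{meet} a region, compact or not, is at most $C\int\rho^{-n}$. For $\rho(x)$ to be small, one member of an $(m-1)$-parameter family of Gaussian vectors in $\R^{m+n}$ must be small. Since $(m+n)-(m-1)>n$, a union bound shows that $\rho^{-n}$ has a finite moment of order greater than one. Apart from calculus and measure theory, Theorem~\ref{T:main} then needs only Fernique's theorem and the ergodic theorem.

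The ingredients have the following origins. Negative moments of $|F|$ and $|\nabla F|$ are used in~\cite{NS16} to count nodal domains when $m=1$, and a vector version appears in \cite[Lemma 2.10]{Lin} to prove regularity. The averaging in Sections~\ref{S:stat} and~\ref{S:ens} adapts the integral-geometric sandwich of~\cite{NS16}. Lemma~\ref{L:good} is a local form of Federer's estimates for the reach~\cite{Fe59}, and the function $s$ is a variant of the local feature size~\cite{AB99}. The passage from condition numbers to reach and to nerves of balls is found in~\cite{NSW08,CKS18,BCL19}; see also~\cite{LS20} for a bound on Betti numbers by a global condition number. Counting by integrating a local size bound is the continuous amortization of~\cite{BKY09}, which was applied to condition numbers of random polynomials in~\cite{CET22}. Our contribution is to combine these ideas into a single estimate from which the limit laws follow.

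Section~\ref{S:balls} proves this estimate. Section~\ref{S:stat} deduces Theorems~\ref{T:main} and~\ref{T:betti}, and Section~\ref{S:ens} deduces Theorem~\ref{T:ens}. Appendix~\ref{A:stab} records the usual stability of regular zero sets, which in Section~\ref{S:stat} serves only to check measurability and countability.

Throughout, $|\cdot|$ is the length of a vector or the volume of a set, and $\|\cdot\|$ is the operator norm of a linear or bilinear map. The Jacobian $\nabla G$ is an $m\times n$ matrix. Balls $B(x,t)$ are open, $B_t\equiv B(0,t)$, and $\tau_xG\equiv G(x+\cdot)$. Constants $C$ may change between occurrences.

\section{Random Fields on Balls}\label{S:balls}

Let $G$ be a $C^2$ map from an open set $V\subset\R^n$ to $\R^m$, and put
\[
\lambda(x)\equiv\min_{w\in\mathbb S^{m-1}}|\nabla G(x)^Tw| .
\]
Thus $\lambda(x)>0$ exactly when $\nabla G(x)$ has full rank. Whenever $\overline{B(x,3)}\subset V$, we set
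\begin{equation}\label{E:rho}
W(x)\equiv1+\sup_{B(x,3)}\|\nabla G\|+\sup_{B(x,3)}\|\nabla^2G\|,
\qquad
\rho(x)\equiv\min\bigg\{1,\frac{|G(x)|+\lambda(x)}{5W(x)}\bigg\}.
\end{equation}
The function $|G|+\lambda$ is $W(x)$-Lipschitz on $B(x,3)$, and $\rho$ is jointly continuous in $x$ and $G\in C^2$. If $\overline{B_5}\subset V$, we define
\[
I(G)\equiv\int_{B_2}\rho(x)^{-n}\,dx\in(0,\infty].
\]

\begin{definition}\label{D:A}
A $C^2$ random field $F$ on $V\supset\overline{B_5}$ satisfies the \emph{$(k,M)$-assumptions} if, for every $x\in B_2$:
\begin{itemize}
\item[$(A1)$] for each $w\in\mathbb S^{m-1}$, the vector $(F(x),\nabla F(x)^Tw)\in\R^{m+n}$ has a density bounded by $k$;
\item[$(A2)$] $\cE\big(W(x)^{(2n+1)(m+n)}\big)\le M$.
\end{itemize}
\end{definition}

\begin{remark}\label{R:gauss}
The field in Theorem~\ref{T:main} satisfies these assumptions. Indeed, for $\xi\in\R^n$ we have $\xi\cdot\nabla F^Tw=\sum_{i,j}w_i\xi_j\partial_jF_i$ and $\sum_{i,j}(w_i\xi_j)^2=|\xi|^2$. So the least covariance eigenvalue of $(F,\nabla F^Tw)$ is at least that of $(F,\nabla F)$, which gives $(A1)$. Fernique's theorem~\cite{Fer70} implies that the norm of a Gaussian element of a separable Banach space has all moments. Applied in $C^2(\overline{B_5})$, it gives $(A2)$.
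\end{remark}

Here is the estimate on which everything rests.

\begin{theorem}\label{T:key}
Let $\overline{B_5}\subset V$ and $q\equiv1+\frac1{4n}$.
\begin{itemize}
\item[(1)] If $G\in C^2(V,\R^m)$ and $I(G)<\infty$, then $\nabla G$ has full rank on $Z(G)\cap B_2$, and at most $C(n)I(G)$ components of $Z(G)$ meet $B_1$.
\item[(2)] If $F$ satisfies the $(k,M)$-assumptions, then $\cE(\rho(x)^{-nq})\le C$ for $x\in B_2$, and $\cE(I(F)^q)\le C$, where $C=C(n,m,k,M)$.
\end{itemize}
\end{theorem}

We need one lemma. Let $\overline{B(x,3)}\subset V$ and $t\le1$. If $B(x,t)$ contains a zero of $G$, then each of its points has a nearest point in $Z(G)$, and all such nearest points lie in $B(x,3t)$. Call $B(x,t)$ \emph{good} if it misses $Z(G)$, or if each of its points has only one nearest point in $Z(G)$.

On a good ball that meets $Z(G)$, the nearest point map is continuous, by uniqueness and compactness. Its image is a connected subset of $Z(G)$ containing all the zeros in the ball. Hence \emph{a good ball meets at most one component of $Z(G)$}.

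Let $s(x)$ be the largest $t\in[0,1]$ for which $B(x,t)$ is good. A ball inside a good ball is good, so $s$ is $1$-Lipschitz.

\begin{lemma}\label{L:good}
We have $s(x)\ge\rho(x)$.
\end{lemma}

\begin{proof}
Suppose that $t\le 1$ and $B(x,t)$ is not good. We show that $t\ge\rho(x)$. Write $W=W(x)$. Some $p\in B(x,t)$ has two distinct nearest zeros $y,z\in B(x,3t)$, and $|p-y|<2t$.

We claim that $\lambda(y)\le2tW$. We may assume $\lambda(y)>0$. By Lagrange multipliers, $p-y=\nabla G(y)^Tv$ for some $v\in\R^m$, so $\lambda(y)|v|<2t$. Since $G(y)=G(z)=0$, Taylor's formula gives $|\nabla G(y)(z-y)|\le\frac12W|z-y|^2$. Expanding $|p-z|^2=|p-y|^2$, we find
\[
|z-y|^2=2(p-y)\cdot(z-y)=2v\cdot\nabla G(y)(z-y)\le|v|\,W|z-y|^2 .
\]
Thus $|v|\ge1/W$, and the claim follows. Finally, $|G(x)|+\lambda(x)\le\lambda(y)+3tW\le5tW$.
\end{proof}

\begin{proof}[Proof of (1) in Theorem~\ref{T:key}]
If $G$ and $\lambda$ both vanished at $x_0\in B_2$, then $\rho(x)\le|x-x_0|$ near $x_0$, and $I(G)$ would be infinite. This proves the rank statement, and shows that $s\ge\rho>0$ on $B_2$.

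On $B(x,s(x)/10)$ we have $\rho\le s\le2s(x)$. Therefore, when $s(x)>0$,
\begin{equation}\label{E:cost}
\int_{B(x,s(x)/10)}\rho^{-n}\ge20^{-n}|B_1| .
\end{equation}
Pick a point $x_\gamma\in\gamma\cap B_1$ on each component $\gamma$ that meets $B_1$. For $\gamma\ne\gamma'$ we have $|x_\gamma-x_{\gamma'}|\ge\max\{s(x_\gamma),s(x_{\gamma'})\}$, because a good ball meets at most one component. So the balls $B(x_\gamma,s(x_\gamma)/10)\subset B_2$ are disjoint, and it remains to sum \eqref{E:cost} over them.
\end{proof}

\begin{proof}[Proof of (2) in Theorem~\ref{T:key}]
Fix $x\in B_2$, $t\in(0,1)$, and a $t$-net of $\mathbb S^{m-1}$ with at most $Ct^{1-m}$ points. If $\rho(x)<t$, then $|F(x)|+\lambda(x)<5tW(x)$. As $\|\nabla F(x)\|\le W(x)$, some $w$ in the net satisfies
\[
|F(x)|+|\nabla F(x)^Tw|<6tW(x).
\]
Take $T=t^{-1/(2m+2n)}$. A union bound with $(A1)$, and Markov's inequality with $(A2)$, give
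\begin{equation}\label{E:tail}
\cP(\rho(x)<t)\le\cP(W(x)>T)+Ct^{1-m}(tT)^{m+n}\le Ct^{n+1/2}.
\end{equation}
Since $nq=n+\frac14$, it follows that $\cE(\rho(x)^{-nq})\le C$. Jensen's inequality and Fubini's theorem then bound $\cE(I(F)^q)$.
\end{proof}

This is all that Theorem~\ref{T:main} requires. For Theorem~\ref{T:betti} we note that the same integral controls Betti numbers. Let $C^2_*$ be the set of $G\in C^2(\R^n,\R^m)$ having $0$ as a regular value, with the topology of $C^2$-convergence on compact sets.

\begin{lemma}\label{L:betti}
For $G\in C^2_*$ and every $l$, we have $\beta_l(R;G)\le C(n)\int_{C_{R+1}}\rho^{-n}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the union of the finitely many components inside $C_R$. It is compact, so $s$ has a positive minimum on it. Choose a maximal family of disjoint balls $B(x_i,s_i/10)$, $1\le i\le J$, with $x_i\in\Gamma$ and $s_i=s(x_i)$. By \eqref{E:cost}, $J\le C(n)\int_{C_{R+1}}\rho^{-n}$.

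For $x\in\Gamma$, maximality gives an $i$ with $10|x-x_i|<s(x)+s_i\le2s_i+|x-x_i|$. Hence the good balls $D_i\equiv B(x_i,s_i/2)$ cover $\Gamma$. The nearest point map sends $D_i$ into the component through $x_i$. It is therefore a retraction of $\bigcup_iD_i$ onto $\Gamma$, and $\beta_l(\Gamma)\le\beta_l(\bigcup_iD_i)$.

A finite union of convex open sets is homotopy equivalent to its nerve, the complex with one simplex for each subfamily having a common point \cite[Corollary 4G.3]{Ha02}. If $D_j$ meets $D_i$, then $|s_i-s_j|\le|x_i-x_j|<(s_i+s_j)/2$, so $s_i/3<s_j<3s_i$. For these $j$, the balls $B(x_j,s_i/30)$ are disjoint and lie in $B(x_i,3s_i)$. Thus $D_i$ meets at most $90^n$ of the $D_j$, and the nerve has at most $C(n)J$ simplices. This number bounds its Betti numbers.
\end{proof}

\section{Proof of Theorem~\ref{T:main} and Theorem~\ref{T:betti}}\label{S:stat}

By Remark~\ref{R:gauss} and Theorem~\ref{T:key}, applied to countably many translates of $F$, we have $F\in C^2_*$ almost surely. We treat all the statistics together. For a compact component $\gamma$, let the weight $h(\gamma)$ be $1$, or the indicator that $\gamma$ has class $c$, or $\beta_l(\gamma)$. Put $N_h(R;G)\equiv\sum_{\gamma\subset C_R}h(\gamma)$.

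We spread the weight of each compact component evenly over it. Let $\sigma_\gamma$ be the volume measure of $\gamma$, normalized to have mass $1$. For $G\in C^2_*$ and $r\in(0,\infty]$, define
\begin{equation}\label{E:g}
g_r(G)\equiv\frac1{|B_1|}\sum_{\diam\gamma<r}h(\gamma)\,\sigma_\gamma(B_1),
\qquad
\nu_h\equiv\cE(g_\infty(F)),
\end{equation}
where $\gamma$ runs over the compact components of $Z(G)$. The functions $g_r$ and $N_h(R;\cdot)$ are lower semicontinuous, hence measurable (Remark~\ref{R:meas}). By monotone convergence, $\cE(g_r(F))\uparrow\nu_h$ as $r\to\infty$.

For $R>r+1$ we have
\begin{equation}\label{E:sand}
\int_{C_{R-r-1}}g_r(\tau_xF)\,dx\le N_h(R;F)\le\int_{C_{R+1}}g_\infty(\tau_xF)\,dx .
\end{equation}
To see this, note that $\int_{\R^n}\sigma_\gamma(B(x,1))\,dx=|B_1|$. A component inside $C_R$ therefore contributes exactly $h(\gamma)$ on the right. On the left, a component contributes at most $h(\gamma)$. It contributes only if it meets $C_{R-r}$ and has diameter less than $r$, and then it lies inside $C_R$.

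\begin{proof}[Proof of (1) in Theorem~\ref{T:main}]
Here $h\le1$, so $g_\infty\le C(n)I$ and $\nu_h<\infty$ by Theorem~\ref{T:key}. By \eqref{E:sand} and stationarity,
\begin{equation}\label{E:mean}
|C_{R-r-1}|\,\cE(g_r(F))\le\cE(N_h(R;F))\le|C_{R+1}|\,\nu_h .
\end{equation}
Divide by $|C_R|$, let $R\to\infty$, and then let $r\to\infty$. This proves (1), with $\nu_F$ and $\nu_{F,c}$ the corresponding values of $\nu_h$.
\end{proof}

\begin{proof}[Proof of (2) in Theorem~\ref{T:main}]
We use Wiener's ergodic theorem~\cite{Wi39}, in the form applied in~\cite{NS16}: if translations act ergodically and $\cE|g(F)|<\infty$, then $|C_R|^{-1}\int_{C_R}g(\tau_xF)\,dx\to\cE(g(F))$ almost surely. By \eqref{E:sand}, a.s.~for every positive integer $r$,
\[
\cE(g_r(F))\le\liminf_{R\to\infty}\frac{N_h(R;F)}{|C_R|}\le\limsup_{R\to\infty}\frac{N_h(R;F)}{|C_R|}\le\nu_h .
\]
Letting $r\to\infty$ gives almost sure convergence. The variables are nonnegative and their means converge to $\nu_h$, so Scheff\'e's lemma gives convergence in $L^1$.
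\end{proof}

\begin{proof}[Proof of (3) in Theorem~\ref{T:main}]
The rows of $\nabla F$ trivialize the normal bundle of each compact component, which thus belongs to exactly one class $c$. Only countably many classes arise from $C^2_*$ (Remark~\ref{R:meas}). So the function $g_\infty$ for the weight $1$ is the countable sum of the functions $g_\infty$ for the individual classes. Now take expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:betti}]
Let $h=\beta_l$. Lemma~\ref{L:betti}, Theorem~\ref{T:key}(2) and stationarity give $\cE(N_h(R;F))\le C|C_{R+1}|$. The left inequality in \eqref{E:mean} then shows that $\cE(g_r(F))\le C$ for all finite $r$, so $\nu_h<\infty$. The proofs of (1) and (2) used $h\le1$ only to obtain this finiteness.
\end{proof}

\section{Proof of Theorem~\ref{T:ens}}\label{S:ens}

Let $F_L:U\to\R^m$ be centered Gaussian fields, where $L$ runs through a sequence tending to infinity. Their covariance kernels $K_L(x,y)$ are assumed to have continuous derivatives up to order three in each variable. Put $F_{x,L}(u)\equiv F_L(x+u/L)$.

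\begin{definition}\label{D:tame}
The family $\{F_L\}$ is \emph{tame} on $U$ if the following hold, the first two uniformly for $x$ in any compact subset of $U$ and for large $L$.
\begin{itemize}
\item[$(B1)$] The least covariance eigenvalue of $(F_{x,L}(0),\nabla F_{x,L}(0))$ is bounded away from $0$.
\item[$(B2)$] The matrices $L^{-2|\alpha|}D_x^\alpha D_y^\alpha K_L(x,y)|_{y=x}$, $|\alpha|\le3$, are bounded.
\item[$(B3)$] For $x$ in a Borel set $U'\subset U$ of full measure, the finite-dimensional distributions of $F_{x,L}$ converge to those of a continuous, stationary, ergodic Gaussian field $F_x$.
\end{itemize}
A family on a manifold is tame if it is tame in every chart.
\end{definition}

This is Lin's definition with the two-point condition $(B4)$ of~\cite{Lin} left out.

Fix a compact set $Q\subset U$. By Kolmogorov's theorem \cite[Appendix A]{NS16}, $(B2)$ implies that for each $R$, every moment of $\|F_{x,L}\|_{C^{2+1/2}(\overline{C_R})}$ is bounded uniformly for $x\in Q$ and large $L$. We draw two consequences.

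First, by $(B1)$ and the argument of Remark~\ref{R:gauss}, the fields $F_{x,L}$ satisfy the $(k,M)$-assumptions uniformly for $x$ near $Q$ and large $L$. So Theorem~\ref{T:key} gives:
\begin{itemize}
\item[$(*)$] If a set is covered by $J$ balls of radius $1/L$ centered in a fixed compact neighborhood of $Q$, then the number of components of $Z(F_L)$ meeting it has a measurable majorant of $L^q$-norm at most $CJ$.
\end{itemize}
The majorant is $C(n)\sum_yI(F_{y,L})$, summed over the centers $y$.

Second, for $x\in U'$ the laws of $F_{x,L}$ are tight in each $C^2(\overline{C_R})$, by the Arzel\`a-Ascoli theorem. Hence they converge there to the law of $F_x$. By $(B1)$, Theorem~\ref{T:main} applies to $F_x$. We set $\bar\nu(x)\equiv\nu_{F_x}$ on $U'$, and $\bar\nu\equiv0$ elsewhere.

\begin{lemma}\label{L:double}
Let $e_{R,L}(x)\equiv\cE\big|N(R;F_{x,L})/|C_R|-\bar\nu(x)\big|$, where $R\ge1$. For $x\in Q\cap U'$,
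\[
\lim_{R\to\infty}\limsup_{L\to\infty}e_{R,L}(x)=0 .
\]
Moreover, $\bar\nu$ is measurable, and $\bar\nu+e_{R,L}\le C$ on $Q$ for $L\ge L_0(R)$, with $C$ independent of $R$.
\end{lemma}

\begin{proof}
By $(*)$, the variables $N(R;F_{x,L})/|C_R|$ have $L^q$-norm at most $C$ for $L\ge L_0(R)$. In particular they are uniformly integrable. By Skorokhod's representation we may assume that $F_{x,L}\to F_x$ a.s.~in $C^2(\overline{C_{R+2}})$. Lemma~\ref{L:stab} then gives $N(R;F_x)\le N(R;F_{x,L})\le N(R+1;F_x)$ eventually. Therefore
\[
\limsup_{L\to\infty}e_{R,L}(x)\le\cE\bigg|\frac{N(R;F_x)}{|C_R|}-\bar\nu(x)\bigg|+\cE\bigg|\frac{N(R+1;F_x)}{|C_R|}-\bar\nu(x)\bigg|,
\]
which tends to $0$ by Theorem~\ref{T:main}(2). It follows that $\bar\nu(x)=\lim_R\limsup_L\cE(N(R;F_{x,L}))/|C_R|$ on $Q\cap U'$. These expectations are lower semicontinuous in $x$ and at most $C|C_R|$, which gives the remaining assertions.
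\end{proof}

\begin{proof}[Proof of (1) in Theorem~\ref{T:ens}]
We use only that $n_L$ is carried by $Z(F_L)$, with mass at most $1$ on every component and mass $1$ on every compact component.

Let $Q$ be a compact neighborhood of the support of $\varphi$. Fix $R\ge1$, let $L$ be large, and put $S_x\equiv x+C_{R/L}$. By Fubini's theorem,
\begin{equation}\label{E:fub}
\int\varphi(x)\frac{n_L(S_x)}{|C_R|}\,dx=\frac1{L^n}\int\bigg(\frac1{|S_y|}\int_{S_y}\varphi\bigg)dn_L(y).
\end{equation}
The inner average is supported in $Q$ and tends uniformly to $\varphi(y)$ as $L\to\infty$. Also $\cE^*(n_L(Q))\le CL^n$ by $(*)$. So the right side differs from $L^{-n}\int\varphi\,dn_L$ by $o(1)$ in upper mean.

On the left side, $n_L(S_x)-N(R;F_{x,L})$ lies between $0$ and the number of components meeting $\partial S_x$. By $(*)$, this number has a majorant of mean at most $CR^{n-1}$, which is jointly measurable in $x$ and $F_L$. Hence
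\[
\limsup_{L\to\infty}\cE^*\bigg|\frac1{L^n}\int\varphi\,dn_L-\int\varphi\,\bar\nu\,dx\bigg|
\le\sup|\varphi|\cdot\bigg(\frac CR+\limsup_{L\to\infty}\int_Qe_{R,L}(x)\,dx\bigg).
\]
By Lemma~\ref{L:double}, Fatou's lemma and bounded convergence, this tends to $0$ as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of the remaining parts of Theorem~\ref{T:ens}]
For (2), place a unit atom on each component, choosing a point outside $D$ whenever there is one. Then $n_L(D)=N(D;F_L)$. Apply (1) to functions $\varphi_-\le\mathbf 1_D\le\varphi_+$ in $C_c(U)$. Since $|\partial D|=0$, we can make $\int(\varphi_+-\varphi_-)\bar\nu\,dx$ arbitrarily small.

On a manifold $X$, take a locally finite partition of unity $\{\psi_j\}$, with $\psi_j$ compactly supported in a chart $\pi_j:U_j\to X$. Let $\bar\nu_j$ be the function associated with $\{F_L\circ\pi_j\}$, and put $n_\infty\equiv\sum_j\psi_j\cdot(\pi_j)_*(\bar\nu_j\,dx)$. Each component in a chart lies in a component in $X$, and equals it if it is compact. So the pull-back of $n_L$ to $U_j$ has the properties used in the proof of (1). Now add up \eqref{E:ens} for the finitely many nonzero functions $(\psi_j\varphi)\circ\pi_j$. For closed $X$, take $\varphi=1$.
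\end{proof}

\appendix

\section{Stability of Regular Zero Sets}\label{A:stab}

The following consequence of the implicit function theorem is standard; compare \cite[Lemma 4.8]{Lin}.

\begin{lemma}\label{L:stab}
Let $G_j\to G$ in $C^2(\overline{C_{R+2}})$, all these maps having $0$ as a regular value. For large $j$, every component $\gamma\subset C_R$ of $Z(G)$ is $C^1$-isotopic to a component $\phi_j(\gamma)\subset C_R$ of $Z(G_j)$, where the embeddings $\phi_j$ converge in $C^1$ to the inclusion. Moreover, for large $j$,
\[
N(R;G)\le N(R;G_j)\le N(R+1;G).
\]
\end{lemma}

\begin{proof}
Let $Y\equiv Z(G)\cap C_{R+1}$. For small $\epsilon$, the map $\Psi(z,u)\equiv z+\nabla G(z)^Tu$ is a $C^1$-diffeomorphism from $Y\times\{|u|<\epsilon\}$ onto an open tube around $Y$. The $u$-derivative of $G\circ\Psi$ at $u=0$ is $\nabla G\,\nabla G^T$, which is uniformly invertible on $Y$. After shrinking $\epsilon$, the implicit function theorem shows that for large $j$ the equation $G_j(\Psi(z,u))=0$ has exactly one solution $u=u_j(z)$ with $|u|<\epsilon$, and that $u_j\to0$ in $C^1$.

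Thus $\phi_j(z)\equiv\Psi(z,u_j(z))$ embeds $Y$ as an open subset of $Z(G_j)$, and $\Psi(z,tu_j(z))$, $0\le t\le1$, is an isotopy from the inclusion to $\phi_j$. For large $j$ the image contains $Z(G_j)\cap\overline{C_R}$, since $|G|$ has a positive lower bound on the part of $\overline{C_R}$ outside the tube.

The compact components of a manifold are its nonempty compact, connected, open subsets. So $\phi_j$ sends the finitely many components of $Z(G)$ inside $C_R$ to distinct components of $Z(G_j)$, which lie inside $C_R$ for large $j$. Likewise $\phi_j^{-1}$ sends the components of $Z(G_j)$ inside $C_R$ to distinct components of $Z(G)$ inside $C_{R+1}$.
\end{proof}

\begin{remark}\label{R:meas}
In Lemma~\ref{L:stab}, $\diam\phi_j(\gamma)\to\diam\gamma$ and $\sigma_{\phi_j(\gamma)}\to\sigma_\gamma$ weakly. As $B_1$ is open, $\liminf_j\sigma_{\phi_j(\gamma)}(B_1)\ge\sigma_\gamma(B_1)$. Applying this to finitely many components at a time, we see that $g_r$ is lower semicontinuous on $C^2_*$. The same is true of $N_h(R;\cdot)$.

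The lemma also shows that every isotopy class arising from some $G\in C^2_*$ arises from a member of a fixed countable dense subset of $C^2_*$. Each member has countably many components, so only countably many classes arise.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB99} \textsc{Amenta, N., and Bern, M.} Surface reconstruction by Voronoi filtering. \emph{Discrete Comput. Geom. 22} (1999), 481--504.

\bibitem{Be01} \textsc{Berry, M.~V.} Knotted zeros in the quantum states of hydrogen. \emph{Found. Phys. 31} (2001), 659--667.

\bibitem{BCL19} \textsc{B\"urgisser, P., Cucker, F., and Lairez, P.} Computing the homology of basic semialgebraic sets in weak exponential time. arXiv:1706.07473.

\bibitem{BKY09} \textsc{Burr, M., Krahmer, F., and Yap, C.} Continuous amortization: a non-probabilistic adaptive analysis technique. \emph{Electron. Colloq. Comput. Complex.} (2009), TR09-136.

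\bibitem{CET22} \textsc{Cucker, F., Erg\"ur, A.~A., and Tonelli-Cueto, J.} On the complexity of the Plantinga-Vegter algorithm. arXiv:2004.06879.

\bibitem{CKS18} \textsc{Cucker, F., Krick, T., and Shub, M.} Computing the homology of real projective sets. \emph{Found. Comput. Math. 18} (2018), 929--970.

\bibitem{Fe59} \textsc{Federer, H.} Curvature measures. \emph{Trans. Amer. Math. Soc. 93} (1959), 418--491.

\bibitem{Fer70} \textsc{Fernique, X.} Int\'egrabilit\'e des vecteurs gaussiens. \emph{C. R. Acad. Sci. Paris S\'er. A-B 270} (1970), A1698--A1699.

\bibitem{GW15} \textsc{Gayet, D., and Welschinger, J.-Y.} Expected topology of random real algebraic submanifolds. \emph{J. Inst. Math. Jussieu 14} (2015), 673--702.

\bibitem{Ha02} \textsc{Hatcher, A.} \emph{Algebraic Topology}. Cambridge University Press, 2002.

\bibitem{LS19} \textsc{Lerario, A., and Stecconi, M.} Maximal and typical topology of real polynomial singularities. arXiv:1906.04444.

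\bibitem{LS20} \textsc{Lerario, A., and Stecconi, M.} What is the degree of a smooth hypersurface? arXiv:2010.14553.

\bibitem{Lin} \textsc{Lin, Z.} On the topology of Gaussian random zero sets. arXiv:2205.01065.

\bibitem{Mc26} \textsc{McAuley, M.} Limit theorems for non-local functionals of smooth Gaussian fields via quasi-association. arXiv:2601.04002.

\bibitem{NS16} \textsc{Nazarov, F., and Sodin, M.} Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions. \emph{Zh. Mat. Fiz. Anal. Geom. 12} (2016), 205--278.

\bibitem{NSW08} \textsc{Niyogi, P., Smale, S., and Weinberger, S.} Finding the homology of submanifolds with high confidence from random samples. \emph{Discrete Comput. Geom. 39} (2008), 419--441.

\bibitem{SW19} \textsc{Sarnak, P., and Wigman, I.} Topologies of nodal sets of random band-limited functions. \emph{Comm. Pure Appl. Math. 72} (2019), 275--342.

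\bibitem{Wi39} \textsc{Wiener, N.} The ergodic theorem. \emph{Duke Math. J. 5} (1939), 1--18.

\bibitem{W21} \textsc{Wigman, I.} On the expected Betti numbers of the nodal set of random fields. \emph{Anal. PDE 14} (2021). arXiv:1903.00538.

\end{thebibliography}

\end{document}
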